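\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\title{Tempered fractional Brownian motion: wavelet estimation\\ without identifiability assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The wavelet estimator of Boniece, Didier and Sabzikar for tempered fractional Brownian motion is known to be consistent and asymptotically normal under an identifiability condition and a rank condition, provided the minimization is confined to a bounded neighborhood of the true parameter. We prove that both conditions hold on the entire parameter space for every Daubechies wavelet as soon as the first three octaves are used. With eight or more vanishing moments, any three octaves suffice. Consequently, the unrestricted estimator is eventually unique, strongly consistent and asymptotically normal with nonsingular covariance. Three octaves is the least possible number. For general wavelets the conditions cannot be dropped: given any number of octaves, there are arbitrarily smooth, compactly supported wavelets for which no estimator based on those wavelet variances is consistent. For each fixed, mildly regular wavelet, however, a long enough octave range yields both conditions on any given compact set.
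\end{abstract}

\section{Introduction}

Let $B(du)$ be Gaussian white noise on $\R$ with intensity $\sigma^2$, and let $H,\lambda>0$. \textit{Tempered fractional Brownian motion} (tfBm; Meerschaert and Sabzikar (2013)) is the process
\begin{equation}\label{e:tfbm}
B_{H,\lambda}(t)=X(t)-X(0),\qquad X(t)=\int_{-\infty}^t e^{-\lambda(t-u)}(t-u)^{H-1/2}B(du).
\end{equation}
Its spectrum follows a power law at high frequencies and levels off at low ones, which makes it a useful model for turbulent flows. The parameter $\theta=(H,\lambda,\sigma^2)$ ranges over $\Xi=(0,\infty)^3$. This paper asks when finitely many wavelet variances of a discretely observed tfBm determine $\theta$.

Boniece, Didier and Sabzikar (2018), henceforth BDS, estimate $\theta$ by nonlinear regression on the logarithms of sample wavelet variances. Their main result (Theorem 3.1 there) concerns minimizers over the closure of a bounded neighborhood of the true value. It gives consistency in probability if the wavelet spectrum is injective on that set. It gives asymptotic normality, with a positive semidefinite covariance, if in addition a certain determinant is nonzero. Neither condition is proved there, although numerical evidence suggests that three octaves should identify $\theta$, at least locally.

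The same obstacle appears elsewhere. El Omari and Nadarajah (2026) prove identifiability, consistency and asymptotic normality for a moment estimator of $\theta$. Their theorem requires a compact rectangle of parameters, $H>1/2$, an upper bound on $\lambda$, and a sufficiently large sampling step. Guerrier and Molinari (2016) study identifiability from Haar wavelet variances for sums of simple time series models, and Greenhall (1998) shows that such variances do not determine a general spectrum in continuous time. To our knowledge, the conditions of BDS have not been established for any wavelet.

We obtain three results. For Daubechies wavelets, including the least asymmetric ones, we remove both conditions and the restriction to a neighborhood, for all $\theta\in\Xi$ and with three octaves (Theorem \ref{t:main}). This covers the wavelets and octave ranges of the estimation experiments in BDS. We then show that the unconditional statement is false in the full class of wavelets allowed by BDS, for any fixed number of octaves (Theorem \ref{t:counter}). Finally, we show that both conditions hold on compact sets for every mildly regular wavelet if the number of octaves may depend on the wavelet and on the set (Theorem \ref{t:long}).

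The proofs count sign changes. We expand spectral densities in powers of $\cos^2(x/2)$ and use a theorem of Karlin and Proschan (1960) to show that the coefficients of two tfBm spectra cross at most twice. The main step is to prove that Daubechies filters, integrated against these powers, form a totally positive matrix of order three, in spite of their side lobes. The counterexample uses the Bernstein polynomial filters of Caglar and Akansu (1993).

Section \ref{s:prelim} fixes the notation, Section \ref{s:main} states the results, and Section \ref{s:concl} records what remains open. The proofs are in the Appendix.

\section{Preliminaries}\label{s:prelim}

\subsection{Basic properties of tfBm}

The sequence $\{X(l)\}_{l\in\Z}$ in \eqref{e:tfbm} is stationary and Gaussian, with spectral density $f_\theta/2\pi$, where
\begin{equation}\label{e:f}
f_\theta(x)=\sigma^2\,\Gamma(H+\tfrac12)^2\sum_{l\in\Z}\big(\lambda^2+(x+2\pi l)^2\big)^{-H-1/2}.
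\end{equation}
This function is positive and smooth in $(\theta,x)$. We identify functions on $[0,\pi]$ with even $2\pi$-periodic functions and write $\widehat h(l)=\pi^{-1}\int_0^\pi h(x)\cos(lx)\,dx$. The autocovariance of $X$ is of Mat\'ern form, so that
\begin{equation}\label{e:tail}
\widehat f_\theta(l)\sim C_\theta\, l^{H-1/2}e^{-\lambda l},\qquad l\to\infty,
\end{equation}
with $C_\theta>0$.

\subsection{Wavelet analysis}

We call an orthonormal multiresolution analysis \textit{admissible} if it satisfies the conditions $(W1)$--$(W4)$ of BDS, which are recalled in the Appendix. Let $\phi$, $\psi$ and $m_0$ be its scaling function, wavelet and low-pass symbol, with $m_0(0)=1$. Put $M=|m_0|^2$ and $F(x)=M(\pi-x)=1-M(x)$. The filter that produces the coefficients $d(2^j,k)$ in Mallat's algorithm has squared gain $K_j$, where
\begin{equation}\label{e:K}
K_1=2F,\qquad K_{j+1}(x)=2M(x)K_j(2x).
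\end{equation}
These filters annihilate constants, so the wavelet spectrum of tfBm is
\begin{equation}\label{e:nu}
\E_\theta\, d^2(2^j,k)=\nu_j(f_\theta),\qquad \nu_j(h):=\frac1\pi\int_0^\pi K_j(x)h(x)\,dx .
\end{equation}
Note that $\nu_j(1)=1$. A \textit{Daubechies wavelet of order $N$} is any wavelet for which
\begin{equation}\label{e:daub}
F(x)=F[\cos x],\qquad F[u]:=\int_u^1\omega(v)\,dv,\qquad \omega(v)=c_N(1-v^2)^{N-1},
\end{equation}
where $c_N$ makes $\omega$ a probability density on $[-1,1]$ (Daubechies (1992), chapter 6). It has $N$ vanishing moments. The phase of $m_0$ plays no role below.

\section{Main results}\label{s:main}

\subsection{Estimation with Daubechies wavelets}

\begin{definition}
Fix a finite set $\J\subset\{1,2,\dots\}$ of octaves and weights $w_j>0$. Given $B_{H,\lambda}(1),\dots,B_{H,\lambda}(n)$, let $W(2^j)$ be the average of $d^2(2^j,k)$ over the $n_j\sim n2^{-j}$ coefficients that are free of border effects. The wavelet estimator minimizes
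\begin{equation}\label{e:Q}
Q_n(\theta)=\sum_{j\in\J}w_j\big(\log_2W(2^j)-\log_2\nu_j(f_\theta)-B_n(j)\big)^2 .
\end{equation}
Here $B_n(j)=o(n^{-1/2})$ is deterministic and does not depend on $\theta$, as is the case for the bias correction of BDS.
\end{definition}

Write $\eta(\theta)=(\log_2\nu_j(f_\theta))_{j\in\J}$. For a set $U\subseteq\Xi$, consider the conditions
\begin{itemize}
\item[(I)] $\eta$ is injective on $U$;
\item[(R)] the Jacobian matrix of $\eta$ has rank $3$ at every point of $U$.
\end{itemize}
These are the hypotheses of BDS, since their determinant is a weighted Gram determinant of the columns of the Jacobian matrix.

\begin{theorem}\label{t:main}
Let $\psi$ be a Daubechies wavelet of order $N\ge2$. Suppose that $\J$ contains three of the octaves $1,2,3,4$, or that $N\ge8$ and $\J$ contains any three octaves. Then the following hold for every true value $\theta_0\in\Xi$.
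\begin{itemize}
\item[$(i)$] Conditions \textnormal{(I)} and \textnormal{(R)} are satisfied with $U=\Xi$.
\item[$(ii)$] Almost surely, for all large $n$, $Q_n$ has a unique minimizer $\widehat\theta_n$ over all of $\Xi$, and $\widehat\theta_n\to\theta_0$.
\item[$(iii)$] $\sqrt n(\widehat\theta_n-\theta_0)\stackrel d\to\mathcal N(0,\Sigma)$, where
$$
\Sigma=(D^\top\Omega D)^{-1}D^\top\Omega V\Omega D(D^\top\Omega D)^{-1}
$$
is positive definite. Here $D$ is the Jacobian matrix of $\eta$ at $\theta_0$, $\Omega=\textnormal{diag}(w_j)$, and $V$ is the asymptotic covariance matrix of $(\sqrt n\log_2W(2^j))_{j\in\J}$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:haar}
With fewer than three octaves, (R) is impossible, and (I) fails on every open set by invariance of domain. The Haar wavelet ($N=1$) violates $(W3)$, but the conclusions of Theorem \ref{t:main} hold for it as well when $\J\supseteq\{1,2,3\}$.
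\end{remark}

\subsection{General wavelets}

One might expect that smoothness of $\psi$, together with some fixed number of octaves, could replace the special form \eqref{e:daub}. The next theorem rules this out, whatever the estimator.

\begin{theorem}\label{t:counter}
Let $J\ge1$, $\J=\{1,\dots,J\}$ and $\alpha>1$. Let $\theta\ne\theta'$ be any two points of $\Xi$ that give $X(0)$ the same variance. Then there is an admissible wavelet with $|\widehat\psi(x)|=O(|x|^{-\alpha})$ for which $\eta(\theta)=\eta(\theta')$. For this wavelet, no sequence of estimators based on $(W(2^j))_{j\in\J}$ is consistent at both $\theta$ and $\theta'$. If $\theta=(H,\lambda,\sigma^2)$ and $\theta'=(H+1,\lambda,\sigma'^2)$, then \textnormal{(R)} also fails at $\theta$.
\end{theorem}

The answer changes when the wavelet is chosen before the number of octaves.

\begin{theorem}\label{t:long}
Let $\psi$ be an admissible wavelet such that, for every $a<1$,
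\begin{equation}\label{e:reg}
\|\psi(\cdot+2^{-j})-\psi\|_{L^2}=O(2^{-aj}),\qquad j\to\infty .
\end{equation}
For every $j_1\ge1$ and every compact $U\subset\Xi$, there is $J$ such that \textnormal{(I)} and \textnormal{(R)} hold on $U$ whenever $\J\supseteq\{j_1,\dots,J\}$. Condition \eqref{e:reg} holds if $\alpha\ge3/2$ in $(W3)$, and for all Daubechies wavelets of order $N\ge2$.
\end{theorem}

\section{Conclusion}\label{s:concl}

With a Daubechies wavelet and the usual octave range $1,\dots,m$, $m\ge3$, wavelet estimation of tfBm needs no identifiability assumption and no prior localization of the parameter. This depends on the particular filters and does not follow from their smoothness.

One case is not settled here. For $2\le N\le7$, we do not know whether \textit{every} triple of octaves identifies $\theta$ on $\Xi$. For these orders, Theorem \ref{t:main} treats the triples within $\{1,2,3,4\}$, and Theorem \ref{t:long} treats long ranges that start at any octave.

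\appendix
\section{Proofs and auxiliary results}

The admissibility conditions are as follows.
\begin{itemize}
\item[$(W1)$] $\psi$ has unit $L^2$ norm and exactly $N_\psi\ge1$ vanishing moments.
\item[$(W2)$] $\phi$ and $\psi$ are integrable and have compact support, and $\int\phi=1$.
\item[$(W3)$] The Fourier transform of $\psi$ satisfies $|\widehat\psi(x)|\le C(1+|x|)^{-\alpha}$ for some $\alpha>1$.
\item[$(W4)$] $\sum_kk^m\phi(\cdot-k)$ is a polynomial of degree $m$ for $0\le m<N_\psi$.
\end{itemize}
Throughout, $u$, $y$ and $s$ denote the functions
$$
u=\cos x,\qquad y=\cos^2(x/2)=\frac{1+u}2,\qquad s=\sin^2(x/2)=1-y .
$$
We use the standard transfer operator (see Daubechies (1992), chapter 7)
$$
Th(x)=M(x/2)h(x/2)+F(x/2)h(\pi-x/2),\qquad x\in[0,\pi].
$$
Put $P_r(\xi)=\prod_{i=1}^rM(2^{-i}\xi)$. A change of variable gives, for even $2\pi$-periodic $g$,
\begin{equation}\label{e:unfold}
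\nu_{j+r}(h)=\nu_j(T^rh),\qquad \int_0^\pi g\,T^rh=\int_0^{2^r\pi}g(\xi)P_r(\xi)h(2^{-r}\xi)\,d\xi .
\end{equation}
Since $T(h(2\,\cdot))=h$ and $s(2x)=4s(x)-4s(x)^2$, we also have
\begin{equation}\label{e:double}
\nu_j(s)=4\nu_{j+1}(s)-4\nu_{j+1}(s^2).
\end{equation}

\subsection{Sign changes of tfBm spectra}

Zero terms are ignored when sign changes are counted. We call a sequence of points $(X_k,Y_k)_{k\ge0}$ \textit{strictly convex} if both $X_k$ and the slopes $(Y_{k+1}-Y_k)/(X_{k+1}-X_k)$ are strictly increasing.

\begin{lemma}\label{l:chord}
Let $(X_k,Y_k)$ be strictly convex, and let $(b_k)$ be a nonzero sequence with at most two sign changes. If $\sum b_k$, $\sum b_kX_k$ and $\sum b_kY_k$ converge absolutely, they do not all vanish.
\end{lemma}

\begin{proof}
It suffices to find a linear combination of $1,X_k,Y_k$ that has no zeros and changes sign exactly where $b_k$ does. For no sign change, take $1$. For one, take $X_k-c$. For two, join the points by a polygon and take $Y_k$ minus the affine function whose graph meets the polygon at interior points of the two appropriate edges.
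\end{proof}

A \textit{contrast} is either a difference $f_\theta-f_{\theta'}$ with $\theta\ne\theta'$, or a derivative of $f_\theta$ with respect to $\theta$ in a nonzero direction. Thus (I) and (R) hold on $\Xi$ if and only if no contrast is annihilated by all $\nu_j$, $j\in\J$.

\begin{lemma}\label{l:contrast}
Every contrast has the form $h=\sum_{k\ge0}b_ky^k$, where $(b_k)$ is nonzero, absolutely summable, and has at most two sign changes.
\end{lemma}

\begin{proof}
Let $p_\tau(x)=\sum_{l\in\Z}e^{-l^2\tau}e^{ilx}>0$. Write each term of \eqref{e:f} as a gamma mixture of Gaussian functions and apply the Poisson formula. This gives
$$
f_\theta(x)=\int_0^\infty c\,t^{H-1}e^{-\lambda^2t}\,p_{1/(4t)}(x)\,dt,\qquad c=\frac{\sigma^2\Gamma(H+1/2)}{\sqrt{4\pi}} .
$$
The map $\theta\mapsto(\log c,H,-\lambda^2)$ is injective and has an invertible derivative. Therefore a contrast is $h=\int_0^\infty\mu(t)p_{1/(4t)}\,dt$, where $\mu(t)$ has the sign of a nontrivial linear combination of $1$, $\log t$ and $t$. In particular, $\mu$ has at most two zeros. Also $\int|\mu(t)|p_{1/(4t)}(0)\,dt<\infty$, because $p_{1/(4t)}(0)\le1+\sqrt{4\pi t}$.

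With $q=e^{-1/(4t)}$, we have $\widehat h(l)=\int\mu(t) q^{l^2}dt$. As in Lemma \ref{l:chord}, some linear combination of $1,q,q^4$ has the sign of $\mu$ outside a finite set. Hence $h\ne0$.

We next expand $p_\tau$ in powers of $y$. The expansion is an instance of the known duality between Wright--Fisher diffusions and pure death processes (cf.\ Tavar\'e (1984)), and we derive it directly. For $z>0$ and $x\in[0,\pi]$,
$$
\int_0^\infty e^{-z^2\tau}p_\tau(x)\,d\tau=\frac{\pi\cosh (z(\pi-x))}{z\sinh\pi z}.
$$
Insert the classical expansions
$$
\cosh (z(\pi-x))=\sum_{k\ge0}\frac{(4y)^k}{(2k)!}\prod_{l=0}^{k-1}(z^2+l^2),\qquad
\frac{z\sinh\pi z}{\pi}=z^2\prod_{l\ge1}\Big(1+\frac{z^2}{l^2}\Big).
$$
The Laplace transform becomes $\sum_kC_ky^k\prod_{l\ge k}(1+l^2)/(z^2+l^2)$, with constants $C_k>0$. Let $q_k$ be the density of $\sum_{l\ge k}E_l/(1+l^2)$, where the $E_l$ are independent standard exponential variables. By uniqueness of Laplace transforms, for each $x$ and almost every $\tau$,
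$$
p_\tau(x)=e^\tau\sum_{k\ge0}C_kq_k(\tau)y^k .
$$
Consequently $h=\sum b_ky^k$, where
$$
b_k=C_k\int_0^\infty q_k(\tau)\,\frac{e^\tau\mu(1/(4\tau))}{4\tau^2}\,d\tau .
$$
Absolute convergence follows from the case $x=0$.

Exponential densities and the $q_k$ are P\'olya frequency functions (Schoenberg (1951)). Karlin and Proschan (1960) proved that, if $g_1,g_2,\dots$ are P\'olya frequency densities on $[0,\infty)$, then $(g_1*\cdots*g_i)(\tau)$ is totally positive in $(i,\tau)$. For each $m$, this applies to $q_m,q_{m-1},\dots,q_0$. Integration against a totally positive kernel does not increase the number of sign changes (Karlin (1968), chapter 5). Hence $b_0,\dots,b_m$ has at most two sign changes for every $m$.
\end{proof}

\subsection{Total positivity for Daubechies filters}

In this subsection the filter is \eqref{e:daub} with $N\ge2$, and $M[u]=1-F[u]$. For $v\ge0$, $F[v]$ is nonincreasing in $N$, because $F[0]=1/2$ and the ratio of the densities $\omega$ of orders $N+1$ and $N$ decreases on $[0,1]$. Comparison with $N=2$ gives
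\begin{equation}\label{e:F2}
F[v]\le\tfrac14(1-v)^2(2+v)\le\tfrac34(1-v)^2,\qquad 0\le v\le1 .
\end{equation}
With $v=\cos(x/2)$,
\begin{equation}\label{e:Tsp}
\frac{T(s^p)(x)}{s(x)^p}=2^{-p}\Big(\frac{1-F[v]}{(1+v)^p}+\frac{F[v]}{(1-v)^p}\Big).
\end{equation}
The right-hand side increases with $F[v]$, and it equals $2^{-p}$ when $N=p\in\{1,2\}$. Therefore
\begin{equation}\label{e:Ts}
Ts\le s/2,\qquad T(s^2)\le s^2/4 .
\end{equation}
Define $\rho(u)=M[u]F[2u^2-1]/F[u]$. By \eqref{e:K},
\begin{equation}\label{e:ratios}
K_2/K_1=2\rho(u),\qquad K_3/K_2=2\rho(2u^2-1).
\end{equation}

\begin{lemma}\label{l:rho}
On $(-1,1)$, the function $\rho$ is positive, strictly increasing and convex, and $1/\rho$ is convex.
\end{lemma}

\begin{proof}
All functions in this proof have argument $u$. Put
$$
G=F[2u^2-1],\quad \varphi=4^Nu^{2N-1},\quad R=\frac GF,\quad \kappa=\frac\omega F,\quad \ell=-\frac{\omega'}\omega=\frac{2(N-1)u}{1-u^2}.
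$$
Then $G'=-\varphi\omega$ and $G(1)=0$. Thus $R=\E(\varphi(\zeta)\mid\zeta>u)$, where $\zeta$ has density $\omega$. It follows that $R$ and $\rho=MR$ are positive and strictly increasing.

\smallskip\noindent\textit{Step 1: $1/\rho$ is convex.} A product of positive, decreasing, convex functions is convex. The function $M$ on $(-1,1)$ and the function $G$ on $(-1,0]$ are integrals from $-1$ of log-concave functions, so they are log-concave and their reciprocals are convex. This settles $1/\rho=(1/M-1)(1/G)$ on $(-1,0]$.

On $(0,1)$ it suffices to show that $1/R=F/G$ is convex. Suppose its second derivative vanishes at $u_0\in(0,1)$, and let $a-bu$ be the tangent line there, so that $a,b>0$. The function $E=F-(a-bu)G$ has a zero of order at least three at $u_0$ and one of order at least two at $1$. By Rolle's theorem, $E''$ has three zeros in $[u_0,1)$. However,
$$
\frac{(1-u^2)E''}{\omega}=2(N-1)u+4^Nu^{2N-2}\big[a(2N-1)-b(2N+1)u-a(4N-3)u^2+b(4N-1)u^3\big]
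$$
has at most two positive zeros by Descartes' rule of signs. Hence $(F/G)''$ has constant sign on $(0,1)$. Near $0$ it equals $2(N-1)c_Nu+O(u^2)$, so it is positive.

\smallskip\noindent\textit{Step 2: $\rho$ is convex on $(-1,0]$.} Differentiating $\rho=G(1/F-1)$ twice gives
\begin{equation}\label{e:rho2}
\rho''/\kappa=(2\kappa-\ell)R-2\kappa\varphi+(\ell\varphi-\varphi')M .
\end{equation}
Let $v=-u\ge0$. We claim that
\begin{equation}\label{e:haz}
(1-v^2)\,\kappa/M\ge\max\{2Nv,\,2\}.
\end{equation}
The first bound follows from $F\le1$ and $vM\le\int_v^1z\omega(z)\,dz=(1-v^2)\omega/(2N)$. The second is an inequality of Moore and Shannon (1956). To see it, let $S$ be binomial with parameters $2N-1$ and $y$, so that $M=P(S\ge N)$. Then
$$
\tfrac12(1-u^2)\omega=y(1-y)\frac{dM}{dy}=\textnormal{Cov}(S,1_{\{S\ge N\}})\ge MF .
$$
Since $\ell,\varphi\le0$, relations \eqref{e:rho2} and \eqref{e:haz} yield, with $z=4v^2$,
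$$
\frac{(1-v^2)\rho''}{\kappa M}\ge4R+4^Nv^{2N-2}\big[(8N-3)v^2-(2N-1)\big]\ge4R-4(2N-1)z^{N-1}(1-z).
$$
This is positive if $z\ge1$. It is also positive if $z<1$, because then $R\ge R(-1/2)=1$ and $z^{N-1}(1-z)\le N^{-1}(1-1/N)^{N-1}\le1/(2N)$.

\smallskip\noindent\textit{Step 3: $\rho$ is convex on $[0,1)$.} Let $m=\E(\zeta-u\mid\zeta>u)=F^{-1}\int_u^1F$. Then $m'=\kappa m-1$ and $m''=\kappa[(2\kappa-\ell)m-1]$. We first show that
\begin{equation}\label{e:samp}
(2\kappa-\ell)m>1\quad\text{on }(-1,1),
\end{equation}
an analogue of an inequality of Sampford (1953) for the normal law. The left-hand side tends to $\infty$ as $u\to-1$, so it suffices to show that $m''$ has no zero. Suppose $m''(u_0)=0$, let $a-bu$ be the tangent line at $u_0$, and put $E=\int_u^1F-(a-bu)F$. As in Step 1, $E''$ has three zeros in $[u_0,1)$. But $(1-u^2)E''/\omega=(1-u^2)[1-2b-(a-bu)\ell]$ is a polynomial of degree at most two. So $E\equiv0$ and $m$ is affine, which contradicts $m''>0$ near $-1$. This proves \eqref{e:samp}.

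For $u\ge0$, Taylor's formula and Jensen's inequality give $R-\varphi\ge m(\varphi'+\varphi''m/2)$. Hence, by \eqref{e:rho2} and \eqref{e:samp},
\begin{align*}
\rho''/\kappa&=(2\kappa-\ell)(R-\varphi)-\ell\varphi F-\varphi'M\\
&\ge\frac{\varphi''m}2-\ell\varphi F=4^N(N-1)u^{2N-3}\Big[(2N-1)m-\frac{2u^3F}{1-u^2}\Big].
\end{align*}
Since $\omega(v)/(1-v)^{N-1}$ increases, $m\ge(1-u)/(N+1)$, and so $(2N-1)m\ge1-u$. By \eqref{e:F2}, $2u^3F/(1-u^2)\le\frac34(1-u)$. Thus $\rho''\ge0$.
\end{proof}

The next lemma controls all side lobes at once. Put $L=K_1-5K_2$, $L^-=\max\{-L,0\}$ and $x_*=2\pi/3$.

\begin{lemma}\label{l:lobes}
Let $N\ge8$. Then $L\ge3/2$ on $[x_*,2x_*]$ and, for every $r\ge1$,
\begin{equation}\label{e:lobes}
\int_{x_*}^{2x_*}L(\xi)P_r(\xi)(\xi^2-x_*^2)^2\,d\xi>\int_\pi^{2^r\pi}L^-(\xi)P_r(\xi)\,\xi^4\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
We start from the bound
\begin{equation}\label{e:F8}
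F[v]\le\tfrac12(1-v)^8(1+v)^6,\qquad0\le v\le1 .
\end{equation}
It suffices to check it for $N=8$, where $c_8=6435/4096\in(1,2)$. The right side minus the left vanishes at $0$ and $1$. Its derivative is $(1-v)^7(1+v)^5[c_8(1+v)^2-1-7v]$, which is first positive and then negative. This proves \eqref{e:F8}.

By \eqref{e:K}, $L\ge2F-20M=2-22M$. On $[x_*,2x_*]$ we have $M\le F[1/2]<0.0223$, so $L\ge3/2$ there. It also follows that $L^-\le20M1_{[0,x_*]}$ on $[0,\pi]$.

\smallskip\noindent\textit{The left-hand side.} By \eqref{e:F8}, $F(x)\le x^{16}/2$ on $[0,\pi/2]$. So, for $0\le\xi\le2x_*$,
$$
\prod_{i\ge2}M(2^{-i}\xi)\ge1-\sum_{i\ge0}F(2^{-i}\pi/3)>0.97 .
$$
Pair $\xi$ with $2\pi-\xi$ and use $M(\xi/2)+M(\pi-\xi/2)=1$. The left-hand side of \eqref{e:lobes} is then at least
$$
1.5\cdot0.97\int_{x_*}^\pi(\xi^2-x_*^2)^2d\xi=1.5\cdot0.97\cdot\frac{113}{15}\Big(\frac\pi3\Big)^5>13.7 .
$$

\noindent\textit{The right-hand side.} Let $\chi(x)=x^41_{[\pi/2,\pi]}(x)$. On $[2^{i-1}\pi,2^i\pi]$, $1\le i\le r$, we have $P_r\le P_i$. By \eqref{e:unfold}, the right-hand side of \eqref{e:lobes} is therefore at most $\int_0^\pi L^-\sum_{i\ge1}16^iT^i\chi$.

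Write $x/2=\pi/2-t$ with $t>0$. By \eqref{e:F8},
$$
T\chi(x)=F[\sin t]\Big(\frac\pi2+t\Big)^4\le\frac{s^7}2\,\frac{1-\sin t}{1+\sin t}\Big(\frac\pi2+t\Big)^4
\le\frac{s^7}2e^{-2t}\Big(\frac\pi2+t\Big)^4\le8e^{\pi-4}s^7\le3.4\,s^7 .
$$
By \eqref{e:Tsp} and \eqref{e:F8},
$$
\frac{16\,T(s^7)}{s^7}\le\frac18\Big(1+\frac12\max_{0\le v\le1}(1-v)(1+v)^6\Big)=\frac18\Big(1+\frac{12^6}{7^7}\Big)<0.58 .
$$
Hence $\sum_{i\ge1}16^iT^i\chi\le(16\cdot3.4/0.42)s^7\le130s^7$.

Now write $x=\pi/2+t$, so that $2s=1+\sin t\le e^{t-t^2/4}$. For $t\le0$ this gives $Ms^7\le2^{-7}e^{7t}$. For $0\le t\le\pi/6$, \eqref{e:F8} and $\cos t\le e^{-t^2/2}$ give
$$
Ms^7\le2^{-8}(\cos t)^{16}(1+\sin t)^5\le2^{-8}e^{5t-37t^2/4}\le2^{-8}e^{25/37}.
$$
So the right-hand side of \eqref{e:lobes} is at most
$$
2600\int_0^{x_*}Ms^7\le\frac{2600}{128}\Big(\frac17+\frac\pi{12}e^{25/37}\Big)<13.4 . \qedhere
$$
\end{proof}

For a given $r\ge0$, write $\langle g,h\rangle=\pi^{-1}\int_0^\pi g\,T^rh$, so that $\langle K_i,h\rangle=\nu_{r+i}(h)$.

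\begin{lemma}\label{l:test}
Let $k\ge0$, $d\in\{1,2\}$ and $0\le x_1<\dots<x_d\le\pi$. Let $g$ be a nonzero even trigonometric polynomial such that $g(x)\prod_i(x-x_i)\ge0$ on $[0,\pi]$. If $r\ge2$, assume also that $N\ge8$ and that $g\ge cL$ for some $c>0$. Then $\langle g,y^k\Pi(s)\rangle>0$ for some monic polynomial $\Pi$ of degree $d$.
\end{lemma}

\begin{proof}
For $r=0$, take $\Pi(s)=\prod_i(s-s(x_i))$.

Let $r=1$ and $v=\cos(x/2)$. Then $T(uy^k)=v\,t(v)T(y^k)$ and $T(u^2y^k)=v^2T(y^k)$, where
$$
t(v)=\frac{M[v](1+v)^k-F[v](1-v)^k}{M[v](1+v)^k+F[v](1-v)^k}=\tanh\big(\artanh(2M[v]-1)+k\artanh v\big).
$$
A function $\tanh\Theta$ is concave if and only if $\Theta''\le2(\Theta')^2\tanh\Theta$. Among nonnegative increasing functions $\Theta$, this inequality is preserved under addition, and it is strict for a sum if it is strict for one summand. Since $M''<0$ on $(0,1)$, the function $t$ is increasing and strictly concave there, with $t(0)=0$. Therefore $d(vt)/d(v^2)=(t/v+t')/2$ is positive and strictly decreasing. In other words, $vt$ strictly decreases in $x$, and $v^2$ is a strictly convex function of $vt$.

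As $\Pi$ varies, $T(y^k\Pi(s))/T(y^k)$ ranges over all functions $c_0-vt/2$ if $d=1$, and over all functions $c_0+c_1vt+v^2/4$ if $d=2$. We can thus give it the sign of $\prod_i(x-x_i)$, which proves the claim.

Let $r\ge2$. Since $g>0$ on $[x_*,\pi]$, we have $x_d\le x_*$. Take $\Pi(s)=\prod_i(s-s(2^{-r}x_i))$. The value of $y^k\Pi(s)$ at $2^{-r}\xi$ is
$$
h(\xi)=\cos^{2k}\Big(\frac{\xi}{2^{r+1}}\Big)\prod_{i=1}^d\sin\Big(\frac{\xi-x_i}{2^{r+1}}\Big)\sin\Big(\frac{\xi+x_i}{2^{r+1}}\Big).
$$
By the sign condition, $\int_0^{x_*}gP_rh>0$. The function $\Theta(\xi)=h(\xi)/(\xi^2-x_*^2)^2$ is nonnegative and nonincreasing on $(x_*,2^r\pi]$. Indeed, $\sin z/z$ decreases on $(0,\pi]$, and $(\xi^2-x_i^2)/(\xi^2-x_*^2)$ is nonincreasing. By Lemma \ref{l:lobes},
$$
\int_{x_*}^{2^r\pi}gP_rh\ge c\,\Theta(2x_*)\Big(\int_{x_*}^{2x_*}LP_r(\xi^2-x_*^2)^2d\xi-\int_{2x_*}^{2^r\pi}L^-P_r\,\xi^4d\xi\Big)\ge0 .
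$$
The claim now follows from \eqref{e:unfold}.
\end{proof}

\begin{proposition}\label{p:tp}
Consider the matrix $(\nu_j(y^k))$ with columns $k\ge0$ and rows $1\le j\le4$, or all rows $j\ge1$ if $N\ge8$. All its minors of order at most three are positive.
\end{proposition}

\begin{proof}
Fix $j\in\{1,2\}$, or any $j\ge1$ if $N\ge8$, and let $r=j-1$. We show that the sequence
$$
(X_k,Y_k)=\Big(\frac{\nu_{j+1}(y^k)}{\nu_j(y^k)},\frac{\nu_{j+2}(y^k)}{\nu_j(y^k)}\Big),
$$
which starts at $(1,1)$, is strictly convex.

Suppose $X_k\ge1$, and let $g=X_kK_1-K_2$. Then $g\ge L/5$ and $\langle g,y^k\rangle=0$. Since $T^r(y^k)>0$ on $(0,\pi)$, the function $g$ changes sign. By \eqref{e:ratios} and Lemma \ref{l:rho}, $g/K_1$ strictly increases in $x$. Lemma \ref{l:test} with $d=1$ gives $\langle g,y^{k+1}\rangle<0$, that is, $X_{k+1}>X_k$. By induction, $X_k$ is strictly increasing.

Let $Y=\beta_kX-\gamma_k$ be the line through the points $k$ and $k+1$. We prove by induction that
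\begin{equation}\label{e:ind}
\gamma_k\ge\beta_k/5>0 ,
\end{equation}
and that \eqref{e:ind} implies $\beta_{k+1}>\beta_k$. Put $e_j=\nu_j(s)-\nu_{j+1}(s)$. By \eqref{e:double} and \eqref{e:Ts},
$$
0<e_j=4e_{j+1}-4\big(\nu_{j+1}(s^2)-\nu_{j+2}(s^2)\big)\le4e_{j+1}.
$$
Since $\gamma_0=e_{j+1}/e_j$ and $\beta_0=1+\gamma_0$, relation \eqref{e:ind} holds for $k=0$.

Assume \eqref{e:ind}, and let $g=K_3-\beta_kK_2+\gamma_kK_1$. Then $g\ge\beta_kL/5$ and $\langle g,y^k\rangle=\langle g,y^{k+1}\rangle=0$. By Lemma \ref{l:rho},
$$
\frac g{K_2}=2\rho(2u^2-1)-\beta_k+\frac{\gamma_k}{2\rho(u)}
$$
is convex in $u$, and it tends to $\infty$ as $u\to-1$. So the set where $g<0$ in $(0,\pi)$ is a nonempty interval $(x_1,x_2)$. Lemma \ref{l:test} with $d=2$ gives $\langle g,y^{k+2}\rangle>0$, that is, $\beta_{k+1}>\beta_k$. Moreover,
$$
\frac{\gamma_{k+1}}{\beta_{k+1}}=X_{k+1}-\frac{Y_{k+1}}{\beta_{k+1}}>X_{k+1}-\frac{Y_{k+1}}{\beta_k}=\frac{\gamma_k}{\beta_k},
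$$
which completes the induction.

Finally, $Y_k/X_k=\beta_k-\gamma_k/X_k<\beta_k-\gamma_k/X_{k+1}=Y_{k+1}/X_{k+1}$. We have now shown that all minors of order at most three with consecutive rows and consecutive columns are positive. By Fekete's criterion (Karlin (1968), chapter 2), this implies that all minors of those orders are positive.
\end{proof}

\subsection{Estimation}

The central limit theorem below is Lemma A.1 of BDS. We include a short proof because we also need the nondegeneracy of the limit.

\begin{lemma}\label{l:clt}
For any admissible wavelet, and for the Haar wavelet, $W(2^j)\to\nu_j(f_\theta)$ almost surely under $\theta$. Moreover, $\big(\sqrt n(W(2^j)-\nu_j(f_\theta))\big)_{j\in\J}$ converges in total variation to a centered Gaussian vector with positive definite covariance.
\end{lemma}

\begin{proof}
Grouped into time blocks of length $2^{\max\J}$, the coefficients form a stationary Gaussian vector sequence. Its covariances decay exponentially, by \eqref{e:tail}. This gives ergodicity, and also convergence of the covariance matrix of the normalized vector.

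The filters are orthonormal, so the covariance matrix $\Gamma$ of the coefficients has its spectrum in $[\min f_\theta,\max f_\theta]$. For $a\ne0$, the statistic $\sum_ja_jW(2^j)$ is a quadratic form with a diagonal matrix $\Delta$ whose entries are $a_j/n_j$. The eigenvalues of $\sqrt n\,\Gamma^{1/2}\Delta\Gamma^{1/2}$ are $O(n^{-1/2})$, whereas the normalized variance satisfies
$$
2n\tr(\Delta\Gamma\Delta\Gamma)\ge2(\min f_\theta)^2\,n\tr(\Delta^2)\to2(\min f_\theta)^2\sum_j2^ja_j^2>0 .
$$
The Lindeberg theorem and the Cram\'er--Wold device give a nondegenerate Gaussian limit. A vector of multiple Wiener integrals of fixed orders that converges in law to a nondegenerate Gaussian vector also converges in total variation (Nourdin and Poly (2013), Theorem 5.2). Our components are double integrals, so the lemma follows.
\end{proof}

\noindent{\sc Proof of Theorem \ref{t:main}}: Choose octaves $j<j'<j''$ in $\J$ that are covered by Proposition \ref{p:tp}. The points $(\nu_{j'}(y^k),\nu_{j''}(y^k))/\nu_j(y^k)$ then form a strictly convex sequence. Let $h=\sum b_ky^k$ be a contrast. By Lemma \ref{l:contrast}, we may apply Lemma \ref{l:chord} to the sequence $b_k\nu_j(y^k)$. Hence $\nu_j(h)$, $\nu_{j'}(h)$ and $\nu_{j''}(h)$ do not all vanish. This proves $(i)$.

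The same argument shows that these three coordinates of $\eta$ form a diffeomorphism of $\Xi$ onto an open subset of $\R^3$. Therefore, for every $\delta>0$,
\begin{equation}\label{e:sep}
\inf\{\|\eta(\theta)-\eta(\theta_0)\|:\theta\in\Xi,\ \|\theta-\theta_0\|\ge\delta\}>0 .
\end{equation}
Take $\delta$ small. By \eqref{e:sep}, if $z$ is close enough to $\eta(\theta_0)$, then $(z-\eta(\theta))^\top\Omega(z-\eta(\theta))$ attains its infimum over $\Xi$, and does so only within distance $\delta$ of $\theta_0$. Every minimizer solves $\eta'(\theta)^\top\Omega(\eta(\theta)-z)=0$. At $(\theta_0,\eta(\theta_0))$, the derivative of this equation in $\theta$ is the invertible matrix $D^\top\Omega D$. By the implicit function theorem, the minimizer is unique and is a smooth function of $z$, with derivative $(D^\top\Omega D)^{-1}D^\top\Omega$ at $\eta(\theta_0)$.

Now take $z=(\log_2W(2^j)-B_n(j))_{j\in\J}$. Lemma \ref{l:clt} and the delta method give $(ii)$ and $(iii)$. The matrix $\Sigma$ is positive definite because $V$ is and $D$ has rank three.

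For the Haar wavelet, $\rho=(1+u)^2$ has the properties in Lemma \ref{l:rho}, and $Ts=s/2$ gives $\gamma_0=1/2$. The case $j=1$ of the proof of Proposition \ref{p:tp} therefore applies, which proves the claim in Remark \ref{r:haar}. \hfill$\Box$

\subsection{General wavelets}

\noindent{\sc Proof of Theorem \ref{t:counter}}: Let $h=f_\theta-f_{\theta'}$, so that $\widehat h(0)=0$. A \textit{mask} is a measurable, even, $2\pi$-periodic function $M$ with values in $[0,1]$ such that $M(x)+M(\pi-x)=1$. For a mask, put
$$
I_j(M)=\frac1\pi\int_0^\pi h(x)\prod_{i=0}^{j-1}2M(2^ix)\,dx,\qquad I=(I_1,\dots,I_J).
$$
We have $I_0=0$ and, by \eqref{e:K}, $\nu_j(h)=2I_{j-1}-I_j$. So we seek a suitable mask with $I(M)=0$. Since doubling preserves Lebesgue measure on the circle, $I$ is Lipschitz on masks in the $L^1$ norm.

\smallskip\noindent\textit{Step 1: a stable zero of $I$.} The pairs $(H,\lambda)$ and $(H',\lambda')$ differ, since the variances agree. By \eqref{e:tail}, $l^{-1}\log|\widehat h(l)|\to-\min\{\lambda,\lambda'\}$. Hence the $J$ sequences $(\widehat h(2^il))_{l\text{ odd}}$, $0\le i<J$, are linearly independent. We can thus choose odd integers $l_1,\dots,l_J$ such that the matrix $A=\big(\sum_{i<j}\widehat h(2^il_a)\big)_{j,a=1}^J$ is invertible.

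For small $z\in\R^J$, the function $M_z=\frac12(1+\sum_az_a\cos l_ax)$ is a mask, and $I(M_z)=Az+O(\|z\|^2)$. Fix a small $\delta_0>0$ such that $\|z-A^{-1}I(M_z)\|\le\delta_0/2$ on the ball $\|z\|\le\delta_0$. Let $\widetilde M_z$ be any $L^1$-continuous family of masks with $\sup_z\|\widetilde M_z-M_z\|_{L^1}$ small enough. Then $z\mapsto z-A^{-1}I(\widetilde M_z)$ maps the ball into itself. By Brouwer's theorem, $I(\widetilde M_z)=0$ for some $z$.

\smallskip\noindent\textit{Step 2: polynomial masks.} Take a small open arc centered at $\pi$. Consider the points of $[\pi/2,3\pi/2]$ whose orbits under doubling never enter this arc. They form a compact set that excludes the two endpoints and is null by ergodicity. Cover it by finitely many short arcs. Together with the first arc, they give a set $Z\subset(\pi/2,3\pi/2)$ of arbitrarily small measure that is a finite union of open arcs, is symmetric about $\pi$, and contains $\pi$. By compactness, there are an integer $q$ and a compact set $Z'\subset Z$ such that
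\begin{equation}\label{e:hit}
\text{for every }x\in[\pi/2,3\pi/2],\quad 2^ix\in Z' \pmod{2\pi}\quad\text{for some }0\le i<q .
\end{equation}
Let $M_z^*$ equal $0$ on $Z$, $1$ on $Z+\pi$, and $M_z$ elsewhere. Following Caglar and Akansu (1993), take its Bernstein polynomial in the variable $y$:
$$
\widetilde M_z=\sum_{l=0}^mM_z^*(x_l)\binom mly^ls^{m-l},\qquad x_l\in[0,\pi],\quad y(x_l)=l/m .
$$
This is a mask and a trigonometric polynomial. It equals $1$ at $0$ and is at least $y^m$. It is affine in $z$, and it converges to $M_z^*$ in $L^1$ as $m\to\infty$, uniformly in $z$. By Step 1, if $Z$ is small enough, then for every large $m$ some $M=\widetilde M_z$ satisfies $I(M)=0$.

By the Fej\'er--Riesz lemma, $M=|m_0|^2$ for a trigonometric polynomial $m_0$ with real coefficients and $m_0(0)=1$. It has no zeros in $[-\pi/2,\pi/2]$. Such a symbol generates a compactly supported orthonormal multiresolution analysis that satisfies $(W1)$, $(W2)$ and $(W4)$, with $N_\psi$ the order of its zero at $\pi$ (Mallat (1999), chapter 7).

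\smallskip\noindent\textit{Step 3: regularity.} Fix an integer $p\ge2\alpha$. There is $\delta>0$ such that $M_z^*=0$ where $y<\delta$, and so $M\le2^my^{\delta m}$. Since also $M\le1$, for $m\ge2p/\delta$ we obtain
$$
S:=M/y^p\le C\sqrt M,\qquad C=2^{p/\delta}.
$$
As $m\to\infty$, $M\to0$ uniformly on $Z'$. By \eqref{e:hit}, for large $m$ we thus have $\prod_{i<q}S(2^ix)\le1$ for all $x\in[\pi/2,3\pi/2]$. On $[-\pi/2,\pi/2]$ we have $S\le2^p$.

Split an orbit into single steps that start in the latter arc and blocks of length $q$ that start in the former. This gives $\prod_{i<b}S(2^ix)\le C^q2^{pb}$ for all $x$ and $b$. For $x\in[\pi/2,\pi]$,
$$
\prod_{i<b}y(2^ix)=4^{-b}s(2^bx)/s(x)\le2\cdot4^{-b}.
$$
Therefore $|\widehat\phi(2^bx)|^2\le\prod_{i<b}M(2^ix)\le2^pC^q2^{-pb}$. Since $|\widehat\psi(\xi)|\le|\widehat\phi(\xi/2)|$, condition $(W3)$ holds with the given $\alpha$.

\smallskip\noindent\textit{Step 4: consequences.} The vector $(W(2^j))_{j\in\J}$ has the same mean under $\theta$ and $\theta'$. By Lemma \ref{l:clt}, the total variation distance between its two laws tends to the distance between two nondegenerate Gaussian laws, which is less than $1$. An estimator that is consistent at both points would force this distance to tend to $1$.

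If $\theta'=(H+1,\lambda,\sigma'^2)$, then $\partial_\lambda f_\theta$ is a multiple of $f_{\theta'}$ by \eqref{e:f}, while $\partial_{\sigma^2}f_\theta$ is a multiple of $f_\theta$. Two columns of the Jacobian matrix are then proportional, so (R) fails. \hfill$\Box$

\bigskip

\noindent{\sc Proof of Theorem \ref{t:long}}: The filter at octave $j$ consists of the coordinates of $2^{-j/2}\psi(2^{-j}\cdot)$ in the orthonormal system $\{\phi(\cdot+l)\}_{l\in\Z}$. Parseval's identity therefore gives
$$
4\nu_j(s)=\|\psi(\cdot+2^{-j})-\psi\|_{L^2}^2 .
$$
So \eqref{e:reg} says that $4^j\nu_j(s)$ grows subexponentially. This holds when $\alpha\ge3/2$, because then $\int|\widehat\psi(x)|^2|x|^{2a}dx<\infty$ for $0<a<1$. For Daubechies wavelets with $N\ge2$, \eqref{e:double} and \eqref{e:Ts} give $4^j\nu_j(s)=O(j)$.

Assume \eqref{e:reg}. If $\nu_j(s^2)\ge c\,\nu_j(s)$ for some $c\in(0,1)$ and all large $j$, then \eqref{e:double} gives $4\nu_{j+1}(s)\ge\nu_j(s)/(1-c)$ for large $j$. This contradicts subexponential growth. Hence
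\begin{equation}\label{e:liminf}
\nu_j(s)\to0,\qquad\liminf_{j\to\infty}\nu_j(s^2)/\nu_j(s)=0 .
\end{equation}

Suppose a contrast $h=\sum b_ky^k$ satisfies $\nu_j(h)=0$ for all $j\ge j_1$. Since $h$ is smooth and even, $h=h_0-h_1s+O(s^2)$ on $[0,\pi]$, and \eqref{e:liminf} forces $h_0=h_1=0$. Here $h_0=\sum b_k$ and $h_1=\sum kb_k$. The second series converges absolutely by monotone convergence, since $b_k$ eventually has constant sign. We also have $\sum b_k\nu_{j_1}(y^k)=0$. The sequence $(k,\nu_{j_1}(y^k))$ is strictly convex, because its second differences are $\nu_{j_1}(s^2y^k)>0$. This contradicts Lemmas \ref{l:chord} and \ref{l:contrast}. So no contrast is annihilated by all $\nu_j$, $j\ge j_1$.

Suppose now that, for every $J$, there are $\theta_J\ne\theta_J'$ in $U$ with the same spectrum at the octaves $j_1,\dots,J$. Along a subsequence, $\theta_J\to\theta$, $\theta_J'\to\theta'$ and $(\theta_J-\theta_J')/\|\theta_J-\theta_J'\|\to e$. If $\theta\ne\theta'$, then all $\nu_j$, $j\ge j_1$, annihilate $f_\theta-f_{\theta'}$. If $\theta=\theta'$, they all annihilate the derivative of $f_\theta$ in the direction $e$. Both cases are impossible, so (I) holds for large $J$. The same argument, applied to unit vectors in the kernels of the Jacobian matrices, proves (R). \hfill$\Box$

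\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Boniece, B.~C., Didier, G. and Sabzikar, F. (2018), Tempered fractional Brownian motion: wavelet estimation, modeling and testing, arXiv:1808.04935. Published in \textit{Appl. Comput. Harmon. Anal.} \textbf{51} (2021). Numbered results refer to the preprint.
\item Caglar, H. and Akansu, A.~N. (1993), A generalized parametric PR-QMF design technique based on Bernstein polynomial approximation, \textit{IEEE Trans. Signal Process.} \textbf{41}, 2314--2321.
\item Daubechies, I. (1992), \textit{Ten Lectures on Wavelets}, SIAM.
\item El Omari, M. and Nadarajah, S. (2026), Two approaches of estimation for a tempered fractional Brownian motion with drift, arXiv:2611.20023.
\item Greenhall, C.~A. (1998), Spectral ambiguity of Allan variance, \textit{IEEE Trans. Instrum. Meas.} \textbf{47}, 623--627.
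\item Guerrier, S. and Molinari, R. (2016), On the identifiability of latent models for dependent data, arXiv:1607.05884.
\item Karlin, S. (1968), \textit{Total Positivity}, Vol.~I, Stanford University Press.
\item Karlin, S. and Proschan, F. (1960), P\'olya type distributions of convolutions, \textit{Ann. Math. Statist.} \textbf{31}, 721--736.
\item Mallat, S. (1999), \textit{A Wavelet Tour of Signal Processing}, 2nd edn, Academic Press.
\item Meerschaert, M.~M. and Sabzikar, F. (2013), Tempered fractional Brownian motion, \textit{Statist. Probab. Lett.} \textbf{83}, 2269--2275.
\item Moore, E.~F. and Shannon, C.~E. (1956), Reliable circuits using less reliable relays, \textit{J. Franklin Inst.} \textbf{262}, 191--208.
\item Nourdin, I. and Poly, G. (2013), Convergence in total variation on Wiener chaos, \textit{Stochastic Process. Appl.} \textbf{123}, 651--674.
\item Sampford, M.~R. (1953), Some inequalities on Mill's ratio and related functions, \textit{Ann. Math. Statist.} \textbf{24}, 130--132.
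\item Schoenberg, I.~J. (1951), On P\'olya frequency functions. I, \textit{J. Analyse Math.} \textbf{1}, 331--374.
\item Tavar\'e, S. (1984), Line-of-descent and genealogical processes, and their applications in population genetics models, \textit{Theoret. Population Biol.} \textbf{26}, 119--164.
\end{list}

\end{document}
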